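\documentclass{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\lam}{\lambda}
\newcommand{\Sn}{{\mathfrak S}_n}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GS}{\operatorname{GS}}
\newcommand{\lenw}{\leq_{\nwarrow}}
\newcommand{\lesw}{\leq_{\swarrow}}
\newcommand{\lsw}{<_{\swarrow}}

\begin{document}

\title{A decomposition rule for tensor products of double hook and descent representations of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
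\maketitle

\begin{abstract}
We give a subtraction-free rule for decomposing the tensor product of an irreducible representation of $\Sn$ labelled by a double hook with an arbitrary descent (ribbon) representation. Equivalently, we expand the Kronecker product $s_\lam*s_\mu$ positively in fundamental quasisymmetric functions, for every $\lam$ and every $\mu$ with $\mu_3\leq 2$. The rule also holds when $\mu$ is any skew shape with no $3\times 3$ square.
\end{abstract}

\section{Introduction}

Let $L(\lam)$ be the irreducible complex representation of the symmetric group $\Sn$ labelled by a partition $\lam$ of $n$. The Kronecker coefficients are the multiplicities in
$$
L(\lam)\otimes L(\mu)\cong\bigoplus_\nu g(\lam,\mu,\nu)\,L(\nu).
$$
Their counterparts for the general linear group are counted by the Littlewood--Richardson rule. Finding a comparable rule for $\Sn$ is a problem that goes back to Murnaghan \cite{Mur}, and it is Problem 10 in Stanley's list \cite{StPos}.

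Lascoux \cite{Las} and Garsia and Remmel \cite{GR} treated the product of two hooks. Rules in which two of the three partitions are unrestricted are known when the third is a hook, by Blasiak \cite{Bla}, Hayashi \cite{Hay} and Liu \cite{Liu}, and when it has two rows or two columns, by recent work of Lauda and Panova \cite{LP}. All these shapes are {\it double hooks}, by which we mean partitions $\mu$ with $\mu_3\leq 2$. For the double hooks $(a,b,1^c)$, Campbell \cite{Cam} obtained signed formulas. Pak and Slonim \cite{PS} gave a $\#\mathsf P$ formula for almost all triples, but their partitions have $O(\sqrt n\log n)$ rows and columns, which excludes double hooks for large $n$.

There is a natural intermediate problem. For $D\subseteq\{1,\ldots,n-1\}$, let $R(D)$ be Solomon's descent representation \cite{Sol}, which corresponds to a ribbon Schur function. One asks for a positive rule for
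\begin{equation}\label{problem}
[L(\mu)\otimes R(D):L(\lam)].
\end{equation}
This number is the coefficient of the fundamental quasisymmetric function $F_D$ in the Kronecker product $s_\lam*s_\mu$. For $D=\{n-m,\ldots,n-1\}$ it is the hook coefficient $g(\lam,\mu,(n-m,1^m))$. The monomial expansion of $s_\lam*s_\mu$ has positive descriptions (see \cite{GR,HW}), but these give \eqref{problem} only as an alternating sum. To our knowledge, the published rules that are valid for all $\lam$ and $D$ cover the case where $\mu$ is a hook or, more generally, a union of ribbons \cite{GR,Ges,ER}, and the case where $\mu$ has two rows or two columns, as a consequence of \cite{LP}.

In this paper we solve this problem for all double hooks $\mu$. We define an explicit descent set for each pair of standard tableaux of shapes $\lam$ and $\mu$. If $\GS_D(\lam,\mu)$ denotes the set of pairs with descent set $D$, then
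$$
L(\mu)\otimes R(D)\cong\bigoplus_\lam|\GS_D(\lam,\mu)|\cdot L(\lam).
$$
The same holds for every skew shape with no $3\times3$ square (Theorem \ref{main}). We obtain in particular rules for the tensor products of $L(\mu)$ with the Foulkes modules, the graded pieces of the coinvariant algebra and the Lie module. We do not obtain a positive rule for the individual coefficients $g(\lam,\mu,\nu)$, nor for \eqref{problem} when both $\lam$ and $\mu$ are arbitrary.

We work with the larger permutation modules rather than with $R(D)$, since their tensor products with $L(\mu)$ are governed by Zelevinsky's pictures \cite{Zel}. Hayashi \cite{Hay} also passes to a larger module and to pictures in the hook case. Our new ingredient is an orientation of the diagram of $\mu$. The diagram is the union of two border strips, and we slide one through the other in one of Fomin's growth diagrams \cite{Fom} of shape $\lam$. This directs each edge between adjacent cells of $\mu$. We show that the orientation is acyclic, and that $s_\lam*s_\mu$ is the sum of the resulting $(P,\omega)$-partition generating functions.

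\section{Preliminaries}

\subsection{Diagrams}

A {\it cell} is a point $(i,j)\in\Z^2$, drawn in row $i$ and column $j$. Its {\it content} is $\ct(i,j)=j-i$. We use the partial orders
$$
(i,j)\lenw(k,l)\iff i\leq k,\ j\leq l,\qquad
(i,j)\lesw(k,l)\iff i\geq k,\ j\leq l.
$$
The relation $x\lsw y$ implies $\ct(x)<\ct(y)$. Two cells are incomparable for $\lesw$ exactly when one is strictly north and strictly west of the other.

A {\it diagram} is a finite set of cells that is convex for $\lenw$, that is, a translate of a skew Young diagram. We identify a partition with its diagram. An {\it edge} of a diagram is a pair of its cells that are horizontally or vertically adjacent. The edges are exactly the covering relations of $\lenw$ on the diagram. They are also covering relations of $\lesw$, since the contents of their ends differ by one.

A {\it reading} of a diagram is a word listing its cells in an order that extends $\lesw$. The {\it row reading} lists the rows from bottom to top, each from left to right.

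We call a diagram {\it narrow} if it contains no $3\times3$ square. By convexity, this means that it has at most two cells of each content. A partition is narrow exactly when it is a double hook. For a narrow diagram $\theta$, put
$$
P=\{x\in\theta\mid x+(1,1)\in\theta\},\qquad Q=\theta\setminus P.
$$
We call $P$ and $Q$ the {\it lanes} of $\theta$.

\begin{lemma}\label{lanes}
Each lane is totally ordered by $\lesw$.
\end{lemma}

\begin{proof}
Let $x,y\in\theta$, with $x$ strictly north and strictly west of $y$. Convexity gives $x\in P$. If $y\in P$, then the rectangle with corners $x$ and $y+(1,1)$ lies in $\theta$ and contains a $3\times3$ square. Hence $y\in Q$.
\end{proof}

A {\it shuffle} of $\theta$ is a word listing all its cells, in which each lane appears in order of increasing content. A shuffle need not be a reading.

\subsection{Representations and generating functions}

We follow \cite[Chapter 7]{EC2} for symmetric functions. For a diagram $\theta$ with $n$ cells, let $L(\theta)$ be the $\Sn$-module whose Frobenius characteristic is the skew Schur function $s_\theta$. The characteristic of $L(\lam)\otimes L(\theta)$ is $s_\lam*s_\theta$. For $D\subseteq\{1,\ldots,n-1\}$, put
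$$
F_D=\sum_{\substack{i_1\leq\cdots\leq i_n\\ i_k<i_{k+1}\ (k\in D)}}z_{i_1}\cdots z_{i_n}.
$$
Let $f^\nu_D$ be the number of standard tableaux of shape $\nu$ with descent set $D$. Then $s_\nu=\sum_D f^\nu_DF_D$ and $R(D)\cong\bigoplus_\nu f^\nu_D\,L(\nu)$ (see \cite{Ges}). Since all $\Sn$-modules are self-dual, it follows that
\begin{equation}\label{Fcoef}
s_\lam*s_\theta=\sum_D\,[L(\theta)\otimes R(D):L(\lam)]\,F_D.
\end{equation}

A {\it filling} of $\theta$ is a map $\sigma:\theta\to\Z_{>0}$ that weakly increases along rows and down columns. Put $z^\sigma=\prod_{x\in\theta}z_{\sigma(x)}$. Let $\mathcal L(\theta)$ be the set of words $S=x_1\cdots x_n$ listing $\theta$ in an order that extends $\lenw$. These words encode the standard tableaux of shape $\theta$. For a bijection $\omega:\theta\to\{1,\ldots,n\}$, put
$$
\Des_\omega(S)=\{k\mid\omega(x_k)>\omega(x_{k+1})\}.
$$
Stanley's theorem on $(P,\omega)$-partitions \cite[Section 7.19]{EC2} states that
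\begin{equation}\label{Ppart}
\sum_\sigma z^\sigma=\sum_{S\in\mathcal L(\theta)}F_{\Des_\omega(S)}.
\end{equation}
Here $\sigma$ runs over the fillings such that $\sigma(x)<\sigma(y)$ for every edge $\{x,y\}$ with $x\lenw y$ and $\omega(x)>\omega(y)$.

\section{The module $L(\theta)\otimes M(\rho)$}

For a sequence $\rho=(\rho_1,\ldots,\rho_m)$ of nonnegative integers with sum $n$, let $M(\rho)$ be the permutation module on the cosets of the Young subgroup $\mathfrak S_\rho$.

The level sets of a filling $\sigma$ are diagrams, and so are their edge-connected components. We call these components the {\it blocks} of $\sigma$. Put
$$
s_\sigma=\prod_{\beta\ \text{a block of}\ \sigma}s_\beta=\prod_k s_{\sigma^{-1}(k)}.
$$
The following form of the monomial expansion is classical (cf.\ \cite{GR}).

\begin{proposition}\label{monomial}
For every diagram $\theta$ with $n$ cells and every partition $\lam$ of $n$,
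$$
s_\lam*s_\theta=\sum_\sigma\langle s_\lam,s_\sigma\rangle\,z^\sigma,
$$
where $\sigma$ runs over all fillings of $\theta$.
\end{proposition}

\begin{proof}
The coefficient of $z^\rho$ on the left is $\langle s_\lam*s_\theta,h_\rho\rangle$. This is the multiplicity of $L(\lam)$ in
$$
L(\theta)\otimes M(\rho)\cong\operatorname{Ind}^{\Sn}_{\mathfrak S_\rho}\operatorname{Res}^{\Sn}_{\mathfrak S_\rho}L(\theta).
$$
By the coproduct formula for skew Schur functions, the restriction is the direct sum of the modules $L(\sigma^{-1}(1))\boxtimes\cdots\boxtimes L(\sigma^{-1}(m))$ over the fillings with $z^\sigma=z^\rho$. The module induced from such a summand has characteristic $s_\sigma$.
\end{proof}

Each coefficient $\langle s_\lam,s_\sigma\rangle$ counts tableaux, but the usual description depends on $\sigma$. To apply \eqref{Ppart}, we shall realize all these coefficients inside one set, by conditions on single edges.

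\section{Orientations from growths}

In this section $\theta$ is a narrow diagram with $n$ cells and lanes $P,Q$, and $\lam$ is a partition of $n$.

\subsection{Tableaux and growths}

A {\it tableau} of shape $\kappa/\alpha$ is a chain of partitions $T=(\alpha=\kappa^0\subset\cdots\subset\kappa^m=\kappa)$ in which $\kappa^k$ is obtained from $\kappa^{k-1}$ by adding one cell $T(k)$. Consecutive cells $T(k)$ and $T(k+1)$ are comparable for $\lesw$. The index $k$ is a {\it descent} if $T(k+1)\lsw T(k)$.

We often name the steps of $T$ by the letters of a word $W=x_1\cdots x_m$. We then call $T$ a tableau {\it on} $W$ and write $T(x_k)=T(k)$. For a factor $U$ of $W$, that is, a subword of consecutive letters, $T|_U$ denotes the corresponding subchain.

A {\it growth} of shape $\kappa/\alpha$ on the rectangle $[0,r]\times[0,s]$ assigns a partition $G(i,j)$ to each lattice point. We require that $G(0,0)=\alpha$, that $G(r,s)=\kappa$, that increasing $i$ or $j$ by one adds one cell, and that the following local rule holds:
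\begin{quote}
$G(i+1,j)\neq G(i,j+1)$ unless the two cells of $G(i+1,j+1)/G(i,j)$ are adjacent.
\end{quote}
Thus each of $G(i+1,j)$ and $G(i,j+1)$ is determined by the other three corners of the unit square. The next facts are standard (see \cite{Fom,BSS}).

\begin{lemma}\label{growth}
{\rm(1)} Restriction to any monotone lattice path from $(0,0)$ to $(r,s)$ is a bijection from the growths of shape $\kappa/\alpha$ onto the tableaux of that shape.\\
{\rm(2)} The tableaux along opposite sides of any subrectangle of a growth are jeu de taquin equivalent. In particular, they have the same descent set.
\end{lemma}

Let $T$ be a tableau on a word with a factor $UV$. Place $T|_U$ and $T|_V$ along two successive sides of a rectangle, complete the growth, and replace $T|_{UV}$ by the chain along the other two sides. The result is a tableau on the word with $VU$ in place of $UV$. We call this operation the {\it switch} $UV\to VU$. It is a bijection, with inverse $VU\to UV$, and it changes $T|_U$ and $T|_V$ by jeu de taquin. Dividing the rectangle in two shows that
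\begin{equation}\label{compose}
UV_1V_2\to V_1V_2U\quad\text{is the composite}\quad UV_1V_2\to V_1UV_2\to V_1V_2U.
\end{equation}

Let $\Gr(\lam,\theta)$ be the set of growths of shape $\lam$ on $[0,|P|]\times[0,|Q|]$. A shuffle $W$ of $\theta$ determines a lattice path, in which the letters of $P$ increase the first coordinate and those of $Q$ the second. For $G\in\Gr(\lam,\theta)$, let $G_W$ be the tableau on $W$ read along this path. By Lemma \ref{growth}, the map $G\mapsto G_W$ identifies $\Gr(\lam,\theta)$ with the set of standard tableaux of shape $\lam$. If adjacent factors $U$ and $V$ of $W$ lie in different lanes, then exchanging them gives another shuffle, and $G_W$ changes by the switch $UV\to VU$.

\subsection{Pictures}

Let $R$ be a reading of a diagram $\beta$. We say that a tableau $T$ on $R$ {\it fits} if
$$
T(x)\lsw T(y)\quad\text{for every edge $\{x,y\}$ of $\beta$ with $x\lenw y$.}
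$$
These are the tableaux of Remmel and Whitney \cite{RW}, and the maps $x\mapsto T(x)$ are Zelevinsky's pictures. We need the following known results. Part (1) is in \cite{Zel,RW}, and for Part (2) see \cite{FG,vL}.

\begin{proposition}\label{pictures}
Let $R$ be the row reading of a diagram $\beta$.\\
{\rm(1)} The number of tableaux of shape $\kappa/\alpha$ on $R$ that fit is $\langle s_{\kappa/\alpha},s_\beta\rangle$.\\
{\rm(2)} If two tableaux on $R$ are jeu de taquin equivalent and one of them fits, then so does the other.
\end{proposition}

\subsection{Forward edges}

Let $G\in\Gr(\lam,\theta)$, and let $\{x,y\}$ be an edge of $\theta$ with $\ct(y)=\ct(x)+1$. Choose a shuffle $W$ with $xy$ as a factor. This is possible because $x$ and $y$ either lie in different lanes or are consecutive in one lane. Direct the edge by the rule
\begin{equation}\label{orient}
x\to y\ \text{ if }\ G_W(x)\lsw G_W(y),\qquad y\to x\ \text{ if }\ G_W(y)\lsw G_W(x).
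\end{equation}
The direction does not depend on $W$. Indeed, if $x$ and $y$ lie in different lanes, then the two steps of the lattice path that correspond to $xy$ do not depend on $W$. If they lie in one lane, then Lemma \ref{growth} (2) applies.

We call an edge {\it forward} for $G$ if it points to the right or downward, and {\it backward} otherwise.

\begin{lemma}\label{acyclic}
The orientation \eqref{orient} has no directed cycle.
\end{lemma}

\begin{proof}
Regard the cells as lattice points and the edges as unit segments. Suppose that a directed cycle exists, and choose one, $C$, that encloses the least area. Every lattice point of the closed region bounded by $C$ lies weakly between two points of $C$ in its row, and so belongs to $\theta$. An interior lattice point would therefore be the centre of a $3\times3$ square in $\theta$, so there is none. If the area exceeded one, some unit segment inside the region would be a chord of $C$. Whichever way it is directed, this chord and one arc of $C$ would form a directed cycle of smaller area.

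Hence $C$ is a unit square, with top row $a,b$ and bottom row $c,d$. List $\theta$ by weakly increasing content, with $c$ last among the cells of its content and $b$ first among the cells of its content. This gives two shuffles
$$
W=\cdots c\,a\,d\,b\cdots,\qquad W'=\cdots c\,d\,a\,b\cdots
$$
that agree elsewhere. The first directs $\{c,a\}$ and $\{d,b\}$, and the second directs $\{c,d\}$ and $\{a,b\}$.

If the chains $G_W$ and $G_{W'}$ differ, then $G_W(x)=G_{W'}(x)$ for every letter $x$. This cell strictly increases in $\lesw$ along each of the four arrows, so they do not form a cycle. If the chains coincide, then $G_W(c)=G_{W'}(c)$ and $G_W(a)=G_{W'}(d)$. The two edges of $C$ at $c$ then both enter $c$ or both leave it, which is again a contradiction.
\end{proof}

Different edges are directed by different tableaux $G_W$. The next lemma shows that these tableaux agree on a diagram whose edges are all forward.

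\begin{lemma}\label{rigid}
Let $\beta\subseteq\theta$ be a diagram, and let $W$ be a shuffle that has a reading $R$ of $\beta$ as a factor. Then all edges of $\beta$ are forward for $G$ if and only if $G_W|_R$ fits.
\end{lemma}

\begin{proof}
By Lemma \ref{lanes}, replacing $R$ in $W$ by another reading of $\beta$ gives another shuffle. We use two elementary facts on finite posets: any two linear extensions are connected by exchanges of consecutive incomparable elements, and the ends of a covering relation are consecutive in some linear extension.

Suppose that $T=G_W|_R$ fits. Let $p$ and $q$ be incomparable cells that are consecutive in $R$, with $p$ strictly north and west of $q$. Let $u\in\beta$ be the cell in the column of $p$ and the row of $q$. Then $T(p)\lsw T(u)\lsw T(q)$, so $T(p)$ and $T(q)$ are not adjacent. Since $p$ and $q$ lie in different lanes, the local rule shows that exchanging them in $W$ does not change the map $x\mapsto T(x)$. Hence this map is the same for all readings of $\beta$. For each edge, choosing a reading in which its ends are consecutive shows that it is forward.

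Conversely, suppose that all edges of $\beta$ are forward. For a lower set $I$ of $(\beta,\lesw)$, let $G(I)$ be the partition at the lattice point reached after the letters that precede $R$ and the letters of $I$. We claim that there is a map $f_I$ from $I$ to cells such that
\begin{equation}\label{fI}
G(J)=G(\emptyset)\cup f_I(J)\quad\text{for every lower set } J\subseteq I.
\end{equation}
Such a map is unique, and it restricts to $f_J$ on each $J$. It also satisfies
\begin{equation}\label{fmono}
f_I(x)\lsw f_I(y)\quad\text{for every edge $\{x,y\}\subseteq I$ with $x\lenw y$.}
\end{equation}
To see this, apply \eqref{orient} to a reading of $\beta$ that begins with $I$ and in which the ends of the edge are consecutive.

We prove the claim by induction on $|I|$, the empty case being trivial. By Lemma \ref{lanes}, $I$ has at most two maximal elements. If it has only one, say $x$, we extend $f_{I\setminus x}$ by sending $x$ to the cell of $G(I)/G(I\setminus x)$.

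Otherwise let $p$ and $q$ be the maximal elements, with $p$ strictly north and west of $q$, and define $u$ as above. The column segment from $p$ to $u$ lies in $I\setminus q$, and the row segment from $u$ to $q$ lies in $I\setminus p$. By \eqref{fmono},
$$
f_{I\setminus q}(p)\lsw f_{I\setminus q}(u)=f_{I\setminus p}(u)\lsw f_{I\setminus p}(q).
$$
Thus $f_{I\setminus q}(p)$ and $f_{I\setminus p}(q)$ are distinct, so they are the two cells of $G(I)/G(I\setminus\{p,q\})$. Every proper lower subset of $I$ lies in $I\setminus p$ or in $I\setminus q$. Hence $f_{I\setminus p}$ and $f_{I\setminus q}$ glue to a map satisfying \eqref{fI}. This proves the claim, and \eqref{fmono} for $I=\beta$ says that $G_W|_R$ fits.
\end{proof}

We say that $G$ {\it admits} a filling $\sigma$ if every edge on which $\sigma$ is constant is forward for $G$.

\begin{lemma}\label{count}
For every filling $\sigma$ of $\theta$, exactly $\langle s_\lam,s_\sigma\rangle$ elements of $\Gr(\lam,\theta)$ admit $\sigma$.
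\end{lemma}

The proof is postponed to Section \ref{sec:count}.

\subsection{The descent rule}

For $G\in\Gr(\lam,\theta)$, define a bijection $\omega_G:\theta\to\{1,\ldots,n\}$ by removing the cells one at a time. At step $k$, consider the remaining cells that receive no arrow from a remaining cell. Such cells exist by Lemma \ref{acyclic}. Remove the leftmost of the topmost ones, and give it the label $k$. Then $\omega_G$ increases along every arrow. Put
$$
\Des(G,S)=\Des_{\omega_G}(S)\qquad(S\in\mathcal L(\theta))
$$
and
$$
\GS_D(\lam,\theta)=\{(G,S)\in\Gr(\lam,\theta)\times\mathcal L(\theta)\mid\Des(G,S)=D\}.
$$

\begin{theorem}\label{main}
Let $\theta$ be a diagram with $n$ cells and no $3\times3$ square, for example a double hook. For every partition $\lam$ of $n$,
\begin{equation}\label{mainF}
s_\lam*s_\theta=\sum_{G\in\Gr(\lam,\theta)}\ \sum_{S\in\mathcal L(\theta)}F_{\Des(G,S)}.
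\end{equation}
Equivalently, for every $D\subseteq\{1,\ldots,n-1\}$,
$$
L(\theta)\otimes R(D)\cong\bigoplus_\lam|\GS_D(\lam,\theta)|\cdot L(\lam).
$$
\end{theorem}

\begin{proof}
By Proposition \ref{monomial} and Lemma \ref{count},
$$
s_\lam*s_\theta=\sum_{G\in\Gr(\lam,\theta)}\ \sum_{\sigma\ \text{admitted by}\ G}z^\sigma.
$$
The growth $G$ admits $\sigma$ exactly when $\sigma$ is strict on all backward edges. An edge $\{x,y\}$ with $x\lenw y$ is backward exactly when $\omega_G(x)>\omega_G(y)$. Hence \eqref{Ppart} evaluates the inner sum and gives \eqref{mainF}. The second form follows from \eqref{Fcoef}.
\end{proof}

\begin{corollary}
Let $\theta$ be as in Theorem \ref{main}. The multiplicity of $L(\lam)$ in $L(\theta)\otimes M$ is the number of pairs $(G,S)$ for which $\Des(G,S)$
\begin{quote}
{\rm(1)} equals $D$, if $M=R(D)$;\\
{\rm(2)} has $k$ elements, if $M$ is the Foulkes module $\bigoplus_{|D|=k}R(D)$;\\
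{\rm(3)} has sum $k$, if $M$ is the degree $k$ part of the coinvariant algebra;\\
{\rm(4)} has sum congruent to $1$ modulo $n$, if $M$ is the multilinear part of the free Lie algebra on $n$ generators.
\end{quote}
With the shapes given in unary, these multiplicities belong to $\#\mathsf P$.
\end{corollary}

\begin{proof}
In each case $M$ is the direct sum of the $R(D)$ over the stated sets $D$. For (3) this is the Lusztig--Stanley formula \cite{StInv}, and for (4) it is the theorem of Kra\'skiewicz and Weyman \cite{KW}. Now apply Theorem \ref{main}. A pair $(G,S)$ is encoded by two standard tableaux. The growth is recovered by $|P||Q|$ applications of the local rule, after which the orientation, $\omega_G$ and $\Des(G,S)$ are computed in polynomial time.
\end{proof}

If $\theta$ is a ribbon, then $P=\emptyset$ and the orientation merely records the descent set of one tableau. In that case \eqref{mainF} is a form of the expansion known from \cite{GR,Ges}.

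\begin{example}
{\rm Let $\lam=\theta=(3,2)$. Name the cells of $\theta$ by $a,b,c$ in the first row and $d,e$ in the second. Then $P=\{a\}$, and $Q$ is ordered as $d,e,b,c$. The shuffle $W=daebc$ directs the edges $ad$, $be$ and $bc$, and the shuffle $deabc$ directs $de$ and $ab$. In the table, the third column lists the cells by increasing $\omega_G$. The last column gives $\Des(G,S)$ for $S=abcde$, $abdce$, $abdec$, $adbce$, $adbec$, in this order.
$$
\begin{array}{c|l|c|l}
G_W&\text{backward edges}&\omega_G&\text{descent sets}\\ \hline
135/24&\text{none}&abcde&\emptyset,\ 3,\ 4,\ 2,\ 24\\
134/25&bc,\ be&acdeb&2,\ 23,\ 24,\ 3,\ 34\\
123/45&ab,\ ad&bcdae&1,\ 13,\ 14,\ 12,\ 124\\
124/35&ad,\ bc,\ be,\ de&cedab&24,\ 23,\ 234,\ 13,\ 134\\
125/34&ab,\ ad,\ be,\ de&ebcda&14,\ 134,\ 13,\ 124,\ 123
\end{array}
$$
These $25$ sets give the fundamental expansion of
$$
s_{32}*s_{32}=s_5+s_{41}+s_{32}+s_{311}+s_{221}+s_{2111}.
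$$
For instance, $L(3,2)$ occurs three times in $L(3,2)\otimes R(\{1,3\})$.}
\end{example}

\subsection{Counting the growths that admit a filling}\label{sec:count}

It remains to prove Lemma \ref{count}. If the row readings of the blocks could be concatenated into a shuffle, it would follow at once from Lemma \ref{rigid} and Proposition \ref{pictures}. This is not always possible, because one block may interrupt another. We first count tableaux with such interruptions.

Let $\gamma$ be a diagram. Call $v\in\gamma$ a {\it neck} if no other cell of $\gamma$ has the same content. By convexity, a neck is comparable in $\lesw$ with every cell of $\gamma$. Let $v_1,\ldots,v_k$ be necks of increasing content. Write the row reading of $\gamma$ as $C_0C_1\cdots C_k$, where $C_{i-1}$ ends in $v_i$ for $1\leq i\leq k$. The sets $\{x\mid x\lesw v\}$ and $\{x\mid v\lesw x\}$ are convex for $\lenw$. Hence the words
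\begin{equation}\label{pieces}
C_0,\quad v_1C_1,\quad\ldots,\quad v_kC_k
\end{equation}
are row readings of diagrams. Every edge of $\gamma$ belongs to one of these diagrams, since its ends have consecutive contents.

\begin{lemma}\label{interrupt}
In this notation, let $\beta_1,\ldots,\beta_k$ be diagrams, disjoint from each other and from $\gamma$, with row readings $B_1,\ldots,B_k$. Consider the tableaux $T$ of shape $\kappa/\alpha$ on the word
\begin{equation}\label{word}
C_0B_1C_1\cdots B_kC_k
\end{equation}
that satisfy the following conditions:
\begin{quote}
$(\mathrm B_i)$ $T|_{B_i}$ fits, for $1\leq i\leq k$;\\
$(\mathrm C_0)$ $T|_{C_0}$ fits;\\
$(\mathrm C_i)$ after the switch $v_iB_i\to B_iv_i$ is applied to $T$, the part on $v_iC_i$ fits, for $1\leq i\leq k$.
\end{quote}
Their number is $\langle s_{\kappa/\alpha},s_\gamma s_{\beta_1}\cdots s_{\beta_k}\rangle$.
\end{lemma}

\begin{proof}
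We use induction on $k$. The case $k=0$ is Proposition \ref{pictures} (1). For $k\geq1$, let $T'$ be obtained from $T$ by the switch $B_kC_k\to C_kB_k$. This bijection does not change the steps up to and including $v_k$, so it preserves $(\mathrm B_i)$ and $(\mathrm C_i)$ for $i<k$. By Proposition \ref{pictures} (2), condition $(\mathrm B_k)$ holds exactly when $T'|_{B_k}$ fits.

Let $T''$ be obtained from $T$ by $v_kB_k\to B_kv_k$. By \eqref{compose}, the switch $B_k(v_kC_k)\to(v_kC_k)B_k$ takes $T''$ to $T'$. By Proposition \ref{pictures} (2) again, $(\mathrm C_k)$ holds exactly when $T'|_{v_kC_k}$ fits.

If $k\geq2$, the switch used in $(\mathrm C_{k-1})$ changes only steps before $v_k$, so it does not affect $T'|_{v_kC_k}$. Therefore $(\mathrm C_{k-1})$ and $(\mathrm C_k)$ together say that, after this switch is applied to $T'$, the part on $v_{k-1}C_{k-1}C_k$ fits. If $k=1$, they say that $T'|_{C_0C_1}$ fits.

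Thus $T'$ consists of a tableau satisfying the conditions for the necks $v_1,\ldots,v_{k-1}$, followed by a tableau on $B_k$ that fits. Summing over the partition $\eta$ between the two parts, we obtain
$$
\sum_\eta\langle s_{\eta/\alpha},s_\gamma s_{\beta_1}\cdots s_{\beta_{k-1}}\rangle\,\langle s_{\kappa/\eta},s_{\beta_k}\rangle
=\langle s_{\kappa/\alpha},s_\gamma s_{\beta_1}\cdots s_{\beta_k}\rangle,
$$
as required.
\end{proof}

Now fix a filling $\sigma$ of $\theta$. Since a block $\beta$ is connected, its contents form an interval $[l(\beta),r(\beta)]$ of integers.

\begin{lemma}\label{overlap}
Suppose that the content intervals of two distinct blocks have nonempty intersection $J$. Then every cell of $\theta$ with content in $J$ belongs to one of the two blocks. Among these cells, those of one block all lie in $P$ and those of the other all lie in $Q$.
\end{lemma}

\begin{proof}
For each $j\in J$, both blocks have a cell of content $j$. Since $\theta$ is narrow, these are its only cells of content $j$, and they have the form $x\in P$ and $x+(1,1)\in Q$. If $\sigma$ agreed on them, it would be constant on the $2\times2$ square that they span, and the blocks would coincide. Hence $\sigma(x)<\sigma(x+(1,1))$. So for every $j\in J$, the cell in $P$ belongs to the block with the smaller value of $\sigma$.
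\end{proof}

We say that a block $\gamma$ {\it encloses} a block $\beta$ if
$$
l(\gamma)<l(\beta)\leq r(\beta)<r(\gamma).
$$
In this case Lemma \ref{overlap} shows that $\beta$ lies in one lane, and that no third block shares a content with $\beta$. In particular $\gamma$ is determined by $\beta$, and $\gamma$ is not itself enclosed.

\begin{example}
{\rm Let $\theta=(3,3,2)$, and let $\sigma$ be $1$ on the cell $(1,1)$ and $2$ elsewhere. Then $\gamma=(3,3,2)/(1)$ encloses $\beta=\{(1,1)\}$. The lane $P$ is $(2,1),(1,1),(1,2)$, so $\beta$ interrupts $\gamma$ in every shuffle. The cell $(2,2)$ is a neck of $\gamma$.}
\end{example}

Let $\gamma_1,\ldots,\gamma_t$ be the blocks that are not enclosed, in weakly increasing lexicographic order of $(l,r)$. Since none of them encloses another, both $l$ and $r$ weakly increase along this list.

For $\gamma=\gamma_j$, let $\beta_1,\ldots,\beta_k$ be the blocks that it encloses. Their content intervals are disjoint, and we number them in increasing order. Let $v_i$ be the cell of $\gamma$ with content $l(\beta_i)$. By Lemma \ref{overlap}, it is a neck of $\gamma$, and it lies in the lane that does not contain $\beta_i$. Let $W_j$ be the word \eqref{word} formed from these data.

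\begin{lemma}\label{shuffle}
The concatenation $W=W_1\cdots W_t$ is a shuffle of $\theta$.
\end{lemma}

\begin{proof}
Every cell occurs once in $W$. Consider first a single word $W_j$. By Lemma \ref{lanes}, the row reading of each block lists each lane in increasing order, and the words $B_i$ occur in order of increasing content. The cells of $\gamma_j$ before $B_i$ have content at most $l(\beta_i)$, and those after $B_i$ have content greater than $l(\beta_i)$. By Lemma \ref{overlap}, those in the same lane as $\beta_i$ have content outside $[l(\beta_i),r(\beta_i)]$. Hence $W_j$ lists each lane in increasing order.

Now let $i<j$, and suppose that a letter $x$ of $W_i$ and a letter $y$ of $W_j$ satisfy $\ct(y)\leq\ct(x)$. Then
$$
l(\gamma_i)\leq l(\gamma_j)\leq\ct(y)\leq\ct(x)\leq r(\gamma_i)\leq r(\gamma_j).
$$
By Lemma \ref{overlap}, we have $x\in\gamma_i$ and $y\in\gamma_j$, and these two cells lie in different lanes. Thus $W$ lists each lane in increasing order.
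\end{proof}

\noindent{\it Proof of Lemma \ref{count}.}
By Lemmas \ref{shuffle} and \ref{growth}, the map $G\mapsto G_W$ is a bijection from $\Gr(\lam,\theta)$ onto the tableaux of shape $\lam$ on $W$. The growth $G$ admits $\sigma$ exactly when all edges of all blocks are forward.

Fix $j$, and use the notation above for the blocks in $W_j$. Their edges are those of the diagrams $\beta_i$ and those of the diagrams read by the words \eqref{pieces}. The words $B_i$ and $C_0$ are factors of $W$. By Lemma \ref{rigid}, the edges of the corresponding diagrams are forward exactly when $G_W|_{W_j}$ satisfies $(\mathrm B_i)$ and $(\mathrm C_0)$.

For $i\geq1$, the cell $v_i$ and the block $\beta_i$ lie in different lanes. Exchanging $v_i$ and $B_i$ in $W$ therefore gives a shuffle, whose tableau is obtained from $G_W$ by the switch $v_iB_i\to B_iv_i$. This shuffle has $v_iC_i$ as a factor. By Lemma \ref{rigid}, the edges of the diagram read by $v_iC_i$ are forward exactly when $(\mathrm C_i)$ holds.

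Hence $G$ admits $\sigma$ if and only if each $G_W|_{W_j}$ satisfies the conditions of Lemma \ref{interrupt}. Let $\phi_j$ be the product of the functions $s_\beta$ over the blocks $\beta$ in $W_j$. By that lemma, the number of such $G$ is
$$
\sum_{\emptyset=\kappa^0\subseteq\cdots\subseteq\kappa^t=\lam}\ \prod_{j=1}^t\langle s_{\kappa^j/\kappa^{j-1}},\phi_j\rangle
=\langle s_\lam,\phi_1\cdots\phi_t\rangle=\langle s_\lam,s_\sigma\rangle.
$$
This proves Lemma \ref{count}, and with it Theorem \ref{main}.\hfill$\square$

\bigskip
\noindent{\it Note.} A diagram with a $3\times3$ square needs at least three lanes, and the local rule is not consistent around a cube. Indeed, the involutions on standard tableaux that it defines fail the braid relation for the shape $(2,1)$. The construction therefore does not extend as it stands, and the problem \eqref{problem} for two arbitrary partitions remains open.

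\end{document}
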